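# Critical Laws of the Discontinuous Percolation Transition on Hyperbolic Lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** On certain hierarchical small-world networks, the giant cluster of ordinary bond percolation is known to appear with a jump. Exact recursions also give the singularities on both sides of that jump. We prove that the whole picture holds on large discs of every periodic tiling of the hyperbolic plane, where degrees are bounded and no such recursion is available. The order parameter jumps at the uniqueness threshold $p_u$. Below it, the largest cluster has mean size $N^{1-\Theta((p_u-p)^2)}$, so the transition is rounded over a window of width $(\ln N)^{-1/2}$. Above it, the order parameter exceeds its jump by an amount of order $(p-p_u)\ln[1/(p-p_u)]$.

## Introduction

The way a giant cluster forms decides whether a network gains long-range function gradually or all at once. With independently placed bonds, the onset is usually gradual. Boettcher, Singh and Ziff [1] found an exception. On a chain with a hierarchy of long bonds, the fraction of nodes in the largest cluster jumps from $0$ to $0.6097\ldots$ at $p=1/2$. Just below that point the cluster has size $N^\Psi$, with $1-\Psi$ quadratic in the distance to the transition. Singh and Boettcher [2] obtained the same quadratic law on two Hanoi networks and suggested that it is universal. Kryven, Ziff and Bianconi [3] treated polygons glued along a tree, and found a logarithmically divergent slope above the jump. These calculations rest on exact renormalization, which closes because the networks split apart at a few hubs of unbounded degree.

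Hyperbolic lattices have no such hubs, and less is known about them. Benjamini and Schramm [4] proved that the infinite cluster is unique at and above a threshold $p_u$. Schonmann [5] showed that connections decay exponentially below $p_u$. For site percolation, Lalley [6] showed that the dimension of a cluster's limit set tends to one at $p_u$. The closest rigorous work is that of Hutchcroft [7,8]. He established mean-field behavior at the lower threshold, and combined duality with two-arm estimates to find the tail of the chemical distance between neighbors at $p_u$. These results concern the infinite lattice. In a finite piece, a finite fraction of the nodes lies on the boundary, and there the evidence has been numerical [9,10]. On the related enhanced binary tree, Nogawa and Hasegawa [9] saw signs of a jump but could not exclude a slow decay to zero.

Here we prove the jump, the quadratic law and the logarithmic slope for all periodic hyperbolic tilings, with matching upper and lower bounds at finite size.

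## Results

**Lattices and Main Result.** Take an edge-to-edge tiling of the hyperbolic plane (curvature $-1$, distance $d$) by compact convex polygons. We assume that it is invariant under a discrete group of isometries with compact quotient. Every regular hyperbolic tiling qualifies. Let $G$ be its graph of nodes and bonds, each bond being open independently with probability $p$.

The dual $G^*$ has a node inside each tile and a bond $e^*$ across each bond $e$. We call $e^*$ open when $e$ is closed, which has probability $q=1-p$. If $q_c$ is the percolation threshold of $G^*$, then $p_u=1-q_c$ [4]. We write
$$\delta=\max(p_u-p,0),\qquad \epsilon=\max(p-p_u,0).$$

Fix a point $o$ and put $|z|=d(o,z)$. Let $G_R$ be the subgraph induced by the $N$ nodes in the disc $|z|\le R$, so that $R=\ln N+O(1)$. Its largest cluster has $s_{\max}$ nodes. Let $\tau(x,y)$ and $\tau_R(x,y)$ be the connection probabilities in $G$ and $G_R$, and set
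$$M_R(p)=N^{-2}\sum_{x,y\in G_R}\tau_R(x,y).$$
The positive constants $c,C$ and all $O(1)$ terms depend only on the lattice. We write $f\asymp g$ for $cg\le f\le Cg$.

**Theorem.** *For every such lattice there are $\delta_0,R_0>0$ such that the following hold, with $R\ge R_0$.*

*(A) For every $p$, the second largest cluster has $o(N)$ nodes in probability, and $s_{\max}/N$ converges in probability to a constant $P_\infty(p)$, with*
$$P_\infty(p)=0\ \ (p<p_u),\qquad P_\infty(p)>0\ \ (p\ge p_u).\tag{1}$$

*(B) For $p_u-\delta_0\le p\le p_u$,*
$$c\,N^{1-C\delta^2}\le\langle s_{\max}\rangle\le C\,N^{1-c\delta^2},\tag{2}$$
$$c\,e^{-C\delta^2d(x,y)}\le\tau(x,y)\le C\,e^{-c\delta^2d(x,y)}.\tag{3}$$

*(C) For $p_u\le p\le p_u+\delta_0$,*
$$\frac{dM_R}{dp}\asymp\ln\min(R,1/\epsilon),\tag{4}$$
$$P_\infty(p_u+\epsilon)-P_\infty(p_u)\asymp\epsilon\ln(1/\epsilon)\qquad(\epsilon>0).\tag{5}$$

We use the Harris and BK inequalities and Russo's formula [11], together with some elementary geometry. A ball of radius $s$ contains $O(e^s)$ nodes, of which $O(1+s)$ lie within $O(1)$ of any given geodesic. The tiles meeting a curve contain a path of bonds that follows the curve within $O(1)$.

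The *depth* of a point $z$ is $R-|z|$. A tile is *inner* if it lies in the disc, and *outer* otherwise. Since the disc is convex, the bounded faces of $G_R$ are exactly the inner tiles.

**Clusters on the Dual Lattice.** The graph $G^*$ is quasi-transitive, nonamenable and Gromov hyperbolic, and its graph distance is comparable to $d$. Let $\tau^*$ be its matrix of connection probabilities. The following facts are known for such graphs.

- **(H1)** $\tau^*$ is a bounded operator on $\ell^2$ for some $q>q_c$ [7, Sec. 2].
- **(H2)** Just below $q_c$ the mean cluster size is $\asymp1/(q_c-q)$. Just above, the percolation probability is $\asymp q-q_c$. At $q_c$, the cluster of a given node reaches distance $n$ with probability $\asymp1/n$, both in chemical distance and in graph distance [7, Sec. 1; 8, Sec. 3].
- **(H3)** If $\tau^*$ has norm $t$ on $\ell^1$ or on $\ell^2$, its restriction to pairs at distance at least $n$ has norm at most $Cte^{-cn/t}$ on that space [8, Sec. 2].

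Choose $\delta_0<\min(q_c,1-q_c)$ so small that (H1) holds at $q_c+\delta_0$. From now on $p\ge p_u-\delta_0$. By (H3),
$$\tau^*(u,w)\le Ce^{-c\,d(u,w)}.\tag{6}$$

An *arm of length $s$* is an open dual path that reaches distance $s$ from its starting node. Let $\alpha(s)$ be its largest probability over starting nodes. Then
$$\alpha(s)\le C\left[(1+s)^{-1}+\delta\right].\tag{7}$$
For $q\le q_c$ this is (H2). For $q>q_c$, thin the open bonds down to density $q_c$. A shortest open path of $n$ bonds survives with probability $(q_c/q)^n$, and it is then still shortest. Chemical distance $n$ is therefore reached with probability at most $Ce^{C\delta n}/n$. Taking $n$ of order $\min(s,1/\delta)$ gives Eq. (7).

For $p_u\le p\le p_u+\delta_0$ we also have
$$\sum_{1\le k\le R}\alpha(k)\le C\ln\min(R,1/\epsilon).\tag{8}$$
Indeed, Eq. (7) handles the terms with $k\le\epsilon^{-2}$. By (H2) and (H3) on $\ell^1$, $\alpha(k)\le C\epsilon^{-1}e^{-c\epsilon k}$, so the remaining terms have a bounded sum.

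Finally, let $L_m(u,w)$ be the probability of an open self-avoiding dual path from $u$ to $w$ with at least $m$ bonds. A variation on the arguments of [8] gives
$$L_m(u,w)\le Ce^{-cm}\qquad(p\ge p_u).\tag{9}$$
It suffices to take $q=q_c$. Splitting a path after $m$ bonds and applying BK gives the entrywise matrix inequality $L_{m+n}\le L_mL_n$. By (H3), the part of $L_m$ beyond some fixed distance has $\ell^2$ norm at most $1/4$ for all $m$. The remaining part tends to zero in norm as $m\to\infty$, because critical clusters are finite. Some $L_m$ thus has norm at most $1/2$, and Eq. (9) follows.

**Arms Confined to a Sector.** To obtain independent events we confine arms to disjoint regions. Take polar coordinates $(\rho,\varphi)$ about any center, and call the geodesic $\varphi\in\{0,\pi\}$ the *axis*. For integers $j\ge2$, put $z_j=(j,0)$ and
$$W_j^\pm=\{\rho>j,\ e^{-j-1}<\pm\varphi<e^{-j}\}.$$
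These sectors are disjoint. Each is bounded by two geodesic rays and an arc of length less than one.

A point $(\rho,\varphi)\in W_j^\pm$ lies within $\rho-j+1$ of $z_j$. Its perpendicular projection onto the axis lies within $O(1)$ of $z_j$, since the coordinate $t$ of the projection solves $\tanh t=\tanh\rho\cos\varphi$. A geodesic from the other side must cross the axis, and projection does not increase distances. Hence
$$d(w,W_j^-)\ge d(w,z_j)-O(1)\qquad\text{if }0\le\varphi(w)\le\pi.\tag{10}$$

Let $v_j^\pm$ be the dual node of a tile containing the point $(j+r,\pm\frac23e^{-j})$. The distance $h$ to a ray at angular separation $\psi$ obeys $\sinh h=\sinh\rho\sin\psi$. So $v_j^\pm$ is at distance at least $r-O(1)$ from the boundary of its sector. We claim that for a large fixed $r$, with $v=v_j^\pm$ and $W=W_j^\pm$,
$$\Pr(\text{infinite arm from }v\text{ inside }W)\ge c\,\delta,\tag{11}$$
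$$\Pr(\text{arm of length }n\text{ from }v\text{ inside }W)\ge c/n\qquad(1\le n\le1/\epsilon,\ \epsilon\le\delta_0).\tag{12}$$

An arm that leaves $W$ passes through a dual node $w$ within $O(1)$ of the boundary of $W$. There are $O(1+s)$ such nodes within distance $s$ of $v$. By Eq. (6),
$$\eta(r):=\sum_w[1+d(v,w)]\,\tau^*(v,w)\to0\qquad(r\to\infty),$$
uniformly in $j$, $p$ and the choice of coordinates.

By BK and (H2), an infinite arm that leaves $W$ has probability at most $C\eta(r)\delta$. An unrestricted one has probability at least $c\delta$. This proves Eq. (11).

At $q_c$, an arm of length $n$ through $w$ either has $d(v,w)\ge n/2$ or continues from $w$ as an arm of length $n/2$. Arms that leave $W$ therefore have probability at most $C\eta(r)/n$, which proves Eq. (12) at $q_c$. Now stop the arm when it first reaches distance $n$. By Eq. (9), it has more than $Kn$ bonds with probability at most $Ce^{n-cKn}$. For a large constant $K$ this is at most half of the bound just obtained. An arm with at most $Kn$ bonds survives thinning to $q_c-\epsilon$ with probability at least $(1-\epsilon/q_c)^{Kn}\ge c$. This gives Eq. (12) in general.

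We now fix $r$. The *bridge* $\beta_j$ is a shortest dual path from $v_j^-$ to $v_j^+$. It has $O(1)$ bonds and lies within $O(1)$ of $z_j$.

**Probability of a Connection.** Let $\Omega$ be a finite subgraph of $G$, and $\gamma$ a path in $\Omega$ from $x$ to $y$. For $e\in\gamma$, let $s_e$ be the distance from $e$ to the set formed by $x$, $y$ and the bonds outside $\Omega$. Then
$$\Pr(x\leftrightarrow y\text{ in }\Omega)\ge\exp\Big\{-C\sum_{e\in\gamma}\big[(1+s_e)^{-2}+\delta^2\big]\Big\}.\tag{13}$$

To see this, suppose that $x$ and $y$ are not connected in $\Omega$. Then a dual cycle separates them and crosses only bonds that are closed or outside $\Omega$. It crosses $\gamma$ at some closed bond $e$. Since it encloses $x$ or $y$, it reaches distance $s_e-O(1)$ from $e$. Following it in both directions yields two bond-disjoint arms of length $s_e-O(1)$ from the ends of $e^*$.

Let $B_e$ be the event that $e^*$ is open and two such arms exist. By BK, $\Pr(B_e)\le q\,\alpha(s_e-O(1))^2$, and $q$ is bounded away from one. The complements of the $B_e$ are increasing in the open bonds of $G$. By Harris, all of them occur with probability at least $\prod_e[1-\Pr(B_e)]$. Eq. (7) now gives Eq. (13).

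Taking $\Omega$ very large and $\gamma$ along the geodesic from $x$ to $y$ proves the lower bound in Eq. (3).

Next take $\Omega=G_R$, a fixed node $x_0$ of the tile containing $o$, and any node $x$ deeper than a suitable constant. There are at least $cN$ such nodes. Let $\gamma$ follow the radius to $x$. At distance $t$ from $o$ we have $s_e\ge\min(t,|x|-t)-O(1)$. Hence $\tau_R(x_0,x)\ge ce^{-C\delta^2R}$. Summing over $x$ proves the lower bound in Eq. (2). In particular, $\langle s_{\max}\rangle\ge cN$ at $p_u$ itself.

**Origin of the Quadratic Law.** For the upper bounds, center the coordinates at $x$, with $y$ on the ray $\varphi=0$. Let $E_j$ be the event that $\beta_j$ is open and that both $v_j^+$ and $v_j^-$ have infinite arms inside their sectors. By Harris and Eq. (11), $\Pr(E_j)\ge c\delta^2$.

Choose a large constant $J$, and let $j$ run over the multiples of $J$ in $[J,d(x,y)-J]$. The bonds that determine $E_j$ project onto the axis within $O(1)$ of $z_j$, so these events are independent. On $E_j$ there is a doubly infinite open dual walk whose ends escape on opposite sides of the axis. It meets the axis only between $x$ and $y$, so every path from $x$ to $y$ crosses it. Therefore
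$$\tau(x,y)\le(1-c\delta^2)^{d(x,y)/J-3},$$
which completes Eq. (3).

Each node has only $O(\sqrt N)$ others within distance $\frac12\ln N$. Thus
$$\langle s_{\max}\rangle^2\le\sum_{x,y\in G_R}\tau(x,y)\le CN^2\big(N^{-1/2}+N^{-c\delta^2}\big),$$
which completes Eq. (2). By monotonicity, $s_{\max}/N\to0$ for all $p<p_u$.

This upper bound applies to any subgraph with $N$ nodes. The lower bound applies also to balls in the graph metric, with $\gamma$ a shortest path to the center. Eq. (2) therefore holds for those balls as well.

**Length of a Separating Barrier.** Let $p\ge p_u$, and let $x,y$ lie in the same component of the graph $G_R$. A *barrier* is the dual of a minimal cut of that component separating $x$ from $y$. By planar duality, it is either a cycle through inner tiles or an arc through inner tiles with both ends at outer tiles. The nodes are disconnected exactly when some barrier is open. Let $\ell$ be the largest number of bonds in an open barrier, with $\ell=0$ if there is none.

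An arc can be closed up by continuing its ends through their tiles and joining them outside the disc. Every barrier with $m$ bonds thus gives a closed curve of diameter $O(m)$ that crosses $G_R$ only at the cut. Its winding numbers about $x$ and $y$ have different parity. It must therefore meet the radius to $x$ or the radius to $y$, so the barrier has a node $u$ within $O(1)$ of these radii. We show that
$$\Pr(\ell\ge m)\le Ce^{-cm}+C\sum_{cm\le k\le R}\alpha(k)^2.\tag{14}$$

A cycle through $u$ encloses $x$ or $y$, so it has at least $c\,d(u,\{x,y\})$ bonds. Summing Eq. (9) over $u$ bounds the contribution of cycles by $Ce^{-cm}$.

For arcs, let $u$ have depth $k$. There are $O(1)$ choices of $u$ per unit of depth. Fix a small constant $\lambda>0$. If $k\ge\lambda m/2$, the two halves of the arc are disjoint arms of length $k-O(1)$. By BK, these arcs contribute the sum in Eq. (14).

If $k<\lambda m/2$, take a half with at least $m/2$ bonds, ending at $w$. By Eq. (9), the case $d(u,w)\le\lambda m$ has probability at most $Ce^{\lambda m-cm/2}$, which is exponentially small for small $\lambda$. Otherwise, project $w$ onto the geodesic through $u$ and $o$. Let $t$ be the coordinate of the projection, measured from $u$ toward $o$. The hyperbolic Pythagorean theorem and $|w|\le R+O(1)$ give
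$$\cosh d(u,w)=\cosh|w|\,\frac{\cosh t}{\cosh(|u|-t)}\le Ce^{k+2\max(t,0)}.$$
Hence, for large $m$, $t\ge\lambda m/4-O(1)$. The path must then cross a fixed perpendicular geodesic at this distance from $u$. Summing Eq. (6) along that geodesic gives probability at most $Ce^{-cm}$. There are $O(m)$ nodes $u$ with $k<\lambda m/2$, so Eq. (14) follows.

Together with Eq. (7), it yields
$$\Pr(\ell\ge m)\le C/m,\qquad \langle\ell\rangle\le C+C\sum_{1\le k\le R}\alpha(k).\tag{15}$$

**Convergence of the Order Parameter.** We prove part (A) for $p\ge p_u$ by the local approach described in [12].

First, all components of $G_R$ except the central one have bounded diameter. Any node deeper than the largest tile diameter is joined to the center by the inner tiles along its radius. At any angle, we can also follow the radius up to the first outer tile and then leave the disc through that tile. The resulting curve meets no component but the central one. Two such curves confine any other component to a region of diameter $O(1)$.

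Call $x$ *$s$-large* if its cluster in $G_R$ reaches distance $s$ from $x$, where $s$ is large. If two $s$-large nodes are disconnected, the curve of an open barrier encloses one of their clusters. This forces $\ell\ge cs$, which has probability at most $C/s$ by Eq. (15).

Let $Z_s$ be the fraction of nodes that are $s$-large, and let $f_1\ge f_2\ge\cdots$ be the contributions of the individual clusters to $Z_s$. Then
$$\big\langle(Z_s-f_1)^2\big\rangle\le\Big\langle Z_s^2-\sum_if_i^2\Big\rangle\le C/s.\tag{16}$$
A cluster with more than $Ce^s$ nodes consists entirely of $s$-large nodes. So $s_{\max}/N=f_1+o(1)$, and the second largest cluster has fraction at most $Z_s-f_1+o(1)$. Being $s$-large depends only on bonds within distance $s+O(1)$, so the variance of $Z_s$ vanishes as $R\to\infty$.

It remains to show that $\langle Z_s\rangle$ converges. Passing to a subgroup of finite index, we may assume that the symmetry group preserves orientation and has no torsion. The number of points of an orbit within distance $t$ of a given point, seen from it in an arc $I$ of directions, is asymptotic to a constant times $|I|e^t$ [13]. Pick a node of $G_R$ uniformly and map it to a fixed representative of its orbit. By this count, its orbit, its depth and the direction toward the image of $o$ converge jointly in law. The limiting depth is exponential and the limiting direction is uniform. The disc then converges locally to a random horodisc, whose boundary almost surely contains no node. Hence $\langle Z_s\rangle$ has a limit.

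These limits decrease in $s$ to a number $P_\infty(p)$. By Eq. (16), $s_{\max}/N\to P_\infty(p)$ and the second largest cluster is $o(N)$. Positivity follows from Eq. (2) at $p_u$ and monotonicity. This proves part (A), and also shows that
$$M_R(p)\to P_\infty(p)^2.\tag{17}$$

**Slope above the Transition.** Let $p_u\le p\le p_u+\delta_0$. By Russo's formula, $d\tau_R(x,y)/dp$ is the mean number of bonds pivotal for $x\leftrightarrow y$. This equals $1/q$ times the mean number of closed pivotal bonds. Every open barrier crosses each of them, so the derivative is at most $\langle\ell\rangle/q$. Eqs. (8) and (15) give the upper bound in Eq. (4).

For the lower bound, we show that the sector at depth $k$ contains on average at least $c/k$ pivotal bonds. Take two rays from $o$, one at $\varphi=0$ and the other at an angle in $[\pi/2,\pi]$. Follow each ray outward along a path of bonds. Let $x$ and $y$ be the last nodes before these paths first leave the disc. A given pair $(x,y)$ arises from a set of pairs of directions of measure $O(e^{-2R})$. There are therefore at least $cN^2$ such pairs, and it suffices to bound the derivative for each of them.

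Continue each path along its exit bond and then radially to infinity. These two curves cut the unbounded face of $G_R$ into a part $\partial^+$, containing the angles between the rays, and a part $\partial^-$. Treat each part as a single dual node. Then $x$ and $y$ are disconnected in $G_R$ exactly when $\partial^+\leftrightarrow\partial^-$ in this finite dual.

Let $k_0$ be a large constant, and consider the integers $j$ for which $k=R-j$ satisfies
$$k_0\le k\le\min\big(R/2,\ 1/(4\epsilon)\big).\tag{18}$$
The two cuts lie within angle $O(e^{-R})$ of the rays, so every outer tile meeting $W_j^\pm$ belongs to $\partial^\pm$. The bridge $\beta_j$ uses only inner tiles. Put $v=v_j^+$ and $W=W_j^+$.

We adapt an argument of Duminil-Copin and Tassion [14]. For a set $S$ of inner tiles containing $v$, define
$$\phi(S)=\sum_{uw}\Pr(v\leftrightarrow u\text{ inside }W\text{, using only tiles of }S).$$
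The sum runs over the dual bonds $uw$ in $W$ with $u\in S$ and $w\notin S$. The dual nodes of inner tiles in $W$ lie within $k+O(1)$ of $v$. An arm of length $4k$ inside $W$ must therefore leave $S$ and then continue as an arm of length $2k$. Eq. (12), BK and Eq. (7) give $c/k\le\phi(S)\,C/k$. Thus
$$\phi(S)\ge c\quad\text{for every such }S.\tag{19}$$

Now condition on the dual cluster $\mathcal C$ of $\partial^+$, and suppose that it contains neither $\partial^-$ nor $v$. The dual bonds with no end in $\mathcal C$ remain independent. Let $S$ be the set of inner tiles outside $\mathcal C$. Every bond $uw$ in the sum for $\phi(S)$ then has $w\in\mathcal C$. If $v$ is joined both to $\partial^-$ and to $u$, the bond of $G_R$ crossing $uw$ is pivotal. Both connections are increasing events of the remaining dual bonds. Applying Harris and Eq. (19), and averaging over $\mathcal C$, we find that the number $Y_j$ of pivotal bonds with duals in $W$ obeys
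$$\langle Y_j\rangle\ge c\,\Pr\big(v\leftrightarrow\partial^-\text{ in the dual, and }x\leftrightarrow y\text{ in }G_R\big).\tag{20}$$

The first event on the right occurs if $\beta_j$ is open and $v_j^-$ reaches an outer tile inside $W_j^-$. By Harris and Eq. (12), this has probability at least $c/k$.

Let $\Omega$ be $G_R$ without the bonds whose duals lie in $W_j^-$ or on $\beta_j$. Connections in $\Omega$ are independent of the event just described. To join $x$ to $y$ in $\Omega$, follow the two rays, but bypass $z_j$ on the side $\varphi>0$ along a semicircle of large constant radius. By Eq. (10), a path $\gamma$ following this curve avoids the deleted bonds and satisfies
$$s_e\ge\min\{\text{depth of }e,\ d(e,z_j)\}-O(1).$$
Only $O(1+t)$ of its bonds have $s_e\le t$, so $\sum_e(1+s_e)^{-2}\le C$. By Eq. (13), $x\leftrightarrow y$ in $\Omega$ with probability at least $c$. Eq. (20) therefore gives $\langle Y_j\rangle\ge c/k$.

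The sectors are disjoint, so we may sum over the range (18). For large $R_0$ and small $\delta_0$ this yields
$$\frac{d\tau_R(x,y)}{dp}\ge c\ln\min(R,1/\epsilon),$$
which completes Eq. (4). Integrating it, letting $R\to\infty$ and using Eq. (17), we obtain
$$P_\infty(p_u+\epsilon)^2-P_\infty(p_u)^2\asymp\epsilon\ln(1/\epsilon).$$
Since $P_\infty(p_u)>0$, this is Eq. (5), and the theorem is proved.

## Discussion

The transition of [1] needs neither hubs nor a recursive construction. In every periodic hyperbolic tiling, cutting a boundary node off at depth $k$ requires two dual arms, each of probability about $1/k+\delta$. At $p_u$ the resulting costs $1/k^2$ are summable, which produces the jump. Below $p_u$ a cost $\delta^2$ remains at each of about $\ln N$ depths, which produces the quadratic law. Above $p_u$, each depth up to $1/\epsilon$ supplies about $1/k$ pivotal bonds, which produces the logarithm.

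The finite-size bounds also suggest why the jump is hard to see in simulations. By Eq. (2), $\langle s_{\max}\rangle/N$ stays away from zero exactly when $\delta\sqrt{\ln N}$ stays bounded. By Eq. (4), the slope of $M_R$ at $p_u$ grows only as $\ln\ln N$.

The estimates determine the singularities up to constant factors. They do not give the amplitudes or the height of the jump. Nor do we show that $\ln\langle s_{\max}\rangle/\ln N$ converges below $p_u$, although every limit point $\Psi$ satisfies $1-\Psi\asymp(p_u-p)^2$ near the transition. The proof uses planar duality throughout, and it does not address non-planar lattices.
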